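# Exact damping and fluctuations in elongated bosonic Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum dynamics of two one-dimensional Bose gases coupled head to tail, keeping the full Josephson nonlinearity and the discreteness of the sound modes. For long tubes we obtain the population imbalance after any number of sound reflections, at any temperature and tunneling strength, as a closed expression in the dc conductance of the junction. The damping depends on the arithmetic of the Luttinger parameter $K>2$. If $K=\ell/p$ in lowest terms, the time-averaged amplitude of the oscillations decays as $t^{-2/\ell}$. For almost every irrational $K$ it does not decay at all. Finally, for rational $K$, we derive the thermal fluctuations of the population imbalance and of the relative phase.

## I. Introduction

A closed many-body system can act as its own heat bath. An elongated bosonic Josephson junction is a clean example: two one-dimensional gases touch at one end, and the tunneling current radiates sound into them. Polo *et al.* [1] and Binanti, Furutani, and Salasnich [2] mapped this system onto a model of Caldeira-Leggett type [3]. By linearizing the Josephson coupling and replacing the phonon spectrum with a continuum, they obtained a Markovian Langevin equation, which predicts exponential relaxation and thermalization.

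Later work has treated the ground-state phase diagram [4] and the one-loop corrections to the damped motion [5]. The nonlinear non-Markovian equation has been simulated, with the analysis restricted to times before the first sound echo returns [6]. The echoes cannot be ignored, however, because in long tubes the imbalance changes on the time scale of a round trip. Relaxation is therefore a problem of repeated nonlinear quantum scattering. Finite systems can be fermionized at the special values $K=1,2$ of the Luttinger parameter [1,7]. Away from these values, the steady current is known for one point contact [8–10] and, for integer $K$, for two contacts in series [11]. To our knowledge the dynamics over many round trips has not been solved.

In this paper we solve it for long tubes. We derive an operator recursion that links successive round trips, with an error independent of the length, the tunneling strength and the state. Its solution, Eq. (30), gives the imbalance in terms of the dc conductance for every rational $K>2$. A separate argument covers almost every irrational $K$. Finally, we compute the fluctuations of the imbalance and of the phase.

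Some of our tools are borrowed. The exchange algebra of vertex operators underlies the approach of Ref. [10]. Unfolding a delay into a cascade of copies is a technique of quantum optics [12]. The auxiliary operators of Sec. IV are the Klein factors of anyonic interferometers [11,13], and the unitary that exchanges two couplings is that of Refs. [14,15]. A dependence on the arithmetic of the coupling is known for bulk Drude weights [16,17].

## II. The head-to-tail junction

We set $\hbar=k_{\rm B}=1$ and adopt the Lagrangian density of Ref. [2] for the relative phase of two tubes of length $L$,

$$
\mathscr L=\frac{\dot\phi^2}{4g}-\frac{\bar\rho}{4m}(\partial_x\phi)^2+E_J\,\delta(x)\cos\phi . \tag{1}
$$

Here $m$ is the atomic mass, $g$ the interaction strength, $\bar\rho$ the mean density and $E_J$ the Josephson energy. The sound speed, the Luttinger parameter and the round-trip time are

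$$
c_s=\sqrt{\frac{g\bar\rho}{m}},\qquad K=\frac1\nu=\frac{\pi c_s}{g},\qquad \tau=\frac{2L}{c_s}. \tag{2}
$$

Quantizing the standing waves $\cos(\pi kx/L)$ gives

$$
H=H_0-E_J\cos\phi_0,\qquad H_0=\frac{2\pi}{\tau}\Big(\nu N^2+\sum_{k\ge1}k\,b_k^\dagger b_k\Big), \tag{3}
$$

where $\phi_0=\phi(x=0)$ and $N=(N_1-N_2)/2$ is the population imbalance. We take the total atom number to be even, so that $N$ is an integer. The same Hamiltonian holds beyond weak interactions, with $K$ and $c_s$ those of the Luttinger liquid [1].

Under $H_0$ the phase at the junction evolves as

$$
\phi_{\rm f}(t)=\varphi+\frac{4\pi\nu t}{\tau}N+\sum_{k\ge1}\sqrt{\frac{2\nu}{k}}\big(b_ke^{-2\pi ikt/\tau}+{\rm H.c.}\big), \tag{4}
$$

with $[\varphi,N]=i$. Using $\sum_k\sin(k\theta)/k=(\pi-\theta)/2$ for $0<\theta<2\pi$, one finds

$$
[\phi_{\rm f}(t),\phi_{\rm f}(t')]=-2\pi i\nu(2j+1),\qquad j\tau<t-t'<(j+1)\tau . \tag{5}
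$$

This commutator is a number, so the phase responds linearly to the current $\dot N=-E_J\sin\phi_0$. The exact Langevin equation is therefore

$$
\dot\phi_0(t)+\gamma_0\sin\phi_0(t)+2\gamma_0\sum_{0<j\tau<t}\sin\phi_0(t-j\tau)=\dot\phi_{\rm f}(t), \tag{6}
$$

where $\gamma_0=2\pi\nu E_J$ is the damping constant of Ref. [2].

The damped oscillator of Refs. [1,2], with frequency $\Omega_0=\sqrt{\gamma_0c_s/L}$, is recovered by linearizing Eq. (6), replacing the sum over echoes with an integral, and differentiating. We make neither approximation. Our long-tube limit is $L\to\infty$ at fixed $E_J$, temperature and $t/\tau$. In this limit the damped oscillator predicts $\langle N(t)\rangle\propto e^{-c_st/L}$.

## III. One round trip

Let $V_\pm(t)$ be the normal-ordered exponentials $e^{\pm i\phi_{\rm f}(t)}$, with an $L$-independent short-distance normalization absorbed in $E_J$. With $q=e^{2\pi i\nu}$, Eq. (5) gives

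$$
[N,V_\pm]=\pm V_\pm,\qquad V_s(t)V_{s'}(t')=q^{ss'}V_{s'}(t')V_s(t)\quad(0<t-t'<\tau). \tag{7}
$$

We assume $K>2$ throughout. Products of these operators then have only integrable singularities, of order $|t-t'|^{-2\nu}$, and Eq. (7) can be used term by term in the Dyson series.

For $0\le t\le\tau$, and for $x$ a number or a matrix, we define

$$
S[x]=\mathcal T\exp\Big\{i\int_0^t\big[xV_+(t')+x^\dagger V_-(t')\big]dt'\Big\}. \tag{8}
$$

The physical evolution in the interaction picture is $S=S[\lambda]$, with $\lambda=E_J/2$. All phonons return to their initial state after a time $\tau$, so one round trip is described by

$$
F=e^{-iH\tau}=q^{-N^2}S\big|_{t=\tau}. \tag{9}
$$

We now expand the evolution of $e^{i\chi N}$ in nested commutators and evaluate each of them with Eq. (7). This gives

$$
S^\dagger e^{i\chi N}S=e^{i\chi N}\sum(i\lambda)^k\int\prod_{j=1}^k\Big[1-e^{-is_j(\chi+2\pi\nu h_{j-1})}\Big]V_{s_1}(t_1)\cdots V_{s_k}(t_k), \tag{10}
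$$

$$
Se^{i\chi N}S^\dagger=\sum(i\lambda)^k\int\prod_{j=1}^k\Big[1-e^{is_j(\chi-2\pi\nu(h_k-h_j))}\Big]V_{s_1}(t_1)\cdots V_{s_k}(t_k)\,e^{i\chi N}. \tag{11}
$$

The sums run over $k\ge0$ and $s_j=\pm1$, and the integrals over $t>t_1>\dots>t_k>0$. The partial sums $h_j=s_1+\dots+s_j$, with $h_0=0$, form a walk on the integers.

We say that an operator has *charge* $m$ if it raises $N$ by $m$, and that it is *banded* if it contains only finitely many charges. A term of Eq. (10) or (11) has charge $h_k$. Three facts will be needed.

(i) Let $Q=q^N$, which corresponds to $\chi=2\pi\nu$. A term of Eq. (10) vanishes if $h_{j-1}=-1$ for some $j$, and a term of Eq. (11) vanishes if $h_k-h_j=1$. Hence $S^\dagger QS$ contains only charges $m\ge-1$, and $SQS^\dagger$ only charges $m\le1$. If $K=\ell/p$ in lowest terms, these zeros recur with period $\ell$. Both operators are then banded, with $|m|\le\ell-1$.

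(ii) The neutral parts of Eqs. (10) and (11) coincide. Indeed, a walk with $h_k=0$ crosses each bond $(h,h+1)$ equally often in the two directions. In both equations, an upward and a downward crossing together contribute $(1-e^{-i\theta_h})(1-e^{i\theta_{h+1}})$, with $\theta_h=\chi+2\pi\nu h$.

(iii) Let $\Theta_k$ project on $N\ge k$. A unitary $X$ with charges $m\le w$ maps the subspace $N<k$ into the subspace $N<k+w$, and similarly from below. Therefore

$$
X^\dagger\Theta_{k+w}X\le\Theta_k\ \ \text{if all } m\le w,\qquad X^\dagger\Theta_{k-w}X\ge\Theta_k\ \ \text{if all } m\ge-w. \tag{12}
$$

If both conditions hold, summation over $k$ gives $\|X^\dagger NX-N\|\le w$.

## IV. Repeated round trips

In this section $K=\ell/p$ in lowest terms, so that $q$ is a primitive $\ell$th root of unity and $\ell\ge3$. The length $L$ is arbitrary.

### A. Phase-averaged evolution

For an operator $Y$ that commutes with $Q$, we define

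$$
\mathcal E_\lambda Y=\frac1\ell\sum_{j=0}^{\ell-1}Q^jS^\dagger YS\,Q^{-j},\qquad \mathcal N_n=\mathcal E_\lambda^{\,n}N. \tag{13}
$$

The map $\mathcal E_\lambda$ keeps the charges that are multiples of $\ell$, and it does not increase norms. We shall see that $\mathcal N_n$ reproduces the true imbalance after $n$ round trips, up to a bounded operator.

To compose these maps we introduce auxiliary unitaries, which commute with the field and obey

$$
a_j^\ell=1,\qquad a_ja_i=q\,a_ia_j\quad(j>i). \tag{14}
$$

One can take $a_j=Z_1\cdots Z_{j-1}X_j$, where $Z_j$ and $X_j$ are $\ell\times\ell$ clock and shift matrices. By Eqs. (7) and (14), $a_i^sV_s(t)$ commutes with $a_j^{s'}V_{s'}(t')$ whenever $j>i$ and $t'<t$. Differentiation with respect to $t$ then shows that

$$
\mathcal U\equiv S[\lambda_na_n]\cdots S[\lambda_1a_1]=S[A],\qquad A=\sum_j\lambda_ja_j , \tag{15}
$$

for any couplings $\lambda_j>0$.

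By averaging over $a_j$ we mean averaging over the substitutions $a_j\to q^ka_j$, which are unitary conjugations. Averaging over all the $a_j$ is the normalized auxiliary trace, denoted by tr. Since $S[q^k\lambda]=Q^kS[\lambda]Q^{-k}$, averaging successively over $a_n,\dots,a_1$ gives

$$
{\rm tr}\,\mathcal U^\dagger Y\mathcal U=\mathcal E_{\lambda_1}\cdots\mathcal E_{\lambda_n}Y. \tag{16}
$$

### B. Two round trips

Take $n=2$, with couplings $\lambda_1=\lambda$ and $\lambda_2=\lambda'\ne\lambda$, and set $W=a_1^{-1}a_2$. Then

$$
A=a_1(\lambda+\lambda'W),\qquad Wa_1=q\,a_1W,\qquad (-W)^\ell=-1 .
$$

The distinct eigenvalues $W_k$ of $W$ form a single orbit under multiplication by $q$, and

$$
\prod_{k=1}^\ell(\lambda+\lambda'W_k)=\lambda^\ell+\lambda'^\ell . \tag{17}
$$

The numbers $f(W_k)$, with $f(W)=(\lambda+\lambda'W)/(\lambda'+\lambda W)$, thus have modulus one and product one. Hence there is a unitary $R(W)$ with $R(qW)=f(W)R(W)$. It satisfies

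$$
Ra_1R^\dagger=a_1f(W),\qquad R(\lambda'a_1+\lambda a_2)R^\dagger=\lambda a_1+\lambda'a_2 . \tag{18}
$$

Conjugation by $R$ interchanges the two couplings in $\mathcal U$ and leaves the trace unchanged. By Eq. (16),

$$
\mathcal E_\lambda\mathcal E_{\lambda'}=\mathcal E_{\lambda'}\mathcal E_\lambda . \tag{19}
$$

Next, for an auxiliary matrix $x$, we define the integrated current

$$
\mathcal J(x)=i\int_0^t\mathcal U^\dagger(t')\big[xV_+(t')-x^\dagger V_-(t')\big]\mathcal U(t')\,dt', \tag{20}
$$

which is real-linear in $x$. For any real function $\eta(W)$ we have

$$
\begin{aligned}
\mathcal J(A)&=\mathcal U^\dagger N\mathcal U-N,\\
\mathcal J(\lambda a_1)&=S[\lambda a_1]^\dagger NS[\lambda a_1]-N,\\
\mathcal J\big(\lambda'a_1f(W)\big)&=R\,S[\lambda'a_1]^\dagger NS[\lambda'a_1]R^\dagger-N,\\
\mathcal J\big(A[\eta(qW)-\eta(W)]\big)&=\mathcal U^\dagger\eta(W)\,\mathcal U-\eta(W).
\end{aligned} \tag{21}
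$$

The first and last lines are the integrated Heisenberg equations for $N$ and $\eta(W)$. The second holds because $a_1^sV_s(t')$ commutes with $S[\lambda'a_2]$ evaluated at time $t'$. The third is the second with the couplings interchanged, conjugated by $R$.

The arguments in the second and third lines differ by

$$
\lambda a_1-\lambda'a_1f(W)=A\,P(W),\qquad P(W)=\frac{\lambda^2-\lambda'^2}{|\lambda+\lambda'W|^2}={\rm Re}\,\frac{\lambda-\lambda'W}{\lambda+\lambda'W}. \tag{22}
$$

Applying $\lambda\partial_\lambda-\lambda'\partial_{\lambda'}$ to the logarithm of Eq. (17), we find that the mean of $P$ over the spectrum is

$$
\bar P=\frac{\lambda^\ell-\lambda'^\ell}{\lambda^\ell+\lambda'^\ell}.
$$

Since $P-\bar P$ has zero mean, it equals $\eta(qW)-\eta(W)$ for some real $\eta$. Since $P$ has constant sign,

$$
\max\eta-\min\eta\le\tfrac12\sum_k|P(W_k)-\bar P|\le\ell|\bar P| .
$$

This also bounds the norm of the last line of Eq. (21). We now insert Eq. (22) in $\mathcal J$, take the trace and divide by $\bar P$:

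$$
\Big\|\mathcal E_\lambda\mathcal E_{\lambda'}N-N-\frac{\lambda^\ell+\lambda'^\ell}{\lambda^\ell-\lambda'^\ell}\big(\mathcal E_\lambda N-\mathcal E_{\lambda'}N\big)\Big\|\le\ell . \tag{23}
$$

For $p=1$, the steady-state average of this relation is the two-contact formula of Ponomarenko and Averin [11], who obtained it by the Bethe ansatz. Equation (23) holds for every rational $K>2$ and in every state, and this allows us to iterate it.

### C. Any number of round trips

Let $\lambda'\to\lambda$ in Eq. (23) and apply $\mathcal E_\lambda^{n-1}$. By Eq. (19), $\partial_\lambda\mathcal N_n=n\,\mathcal E_\lambda^{n-1}\partial_\lambda\mathcal N_1$. Hence, for all $n\ge1$,

$$
\Big\|\mathcal N_{n+1}-\mathcal N_{n-1}-\frac{2E_J}{n\ell}\frac{\partial\mathcal N_n}{\partial E_J}\Big\|\le\ell . \tag{24}
$$

It remains to remove the phase average. We write $\doteq$ for equality up to an operator whose norm is bounded by a constant depending only on $n$ and $\ell$. In Appendix A we show that

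$$
S^\dagger\mathcal N_nS\doteq\mathcal N_{n+1}. \tag{25}
$$

The difference $\Delta_n=\mathcal N_{n+1}-\mathcal N_n$ is a sum of products of operators $V_\pm$ at times in $[0,t]$, with total charge a multiple of $\ell$. It therefore commutes with $q^{N^2}$, and with $V_\pm(t')$ for $t<t'<\tau$. Equations (9) and (25) then give

$$
F^\dagger\Delta_nF=S^\dagger\Delta_nS\doteq\Delta_{n+1}.
$$

Starting from $N(t)-N\doteq\Delta_0$, we conclude that the Heisenberg operator of the isolated junction obeys

$$
N(n\tau+t)-N(n\tau)\doteq\mathcal N_{n+1}-\mathcal N_n,\qquad0\le t\le\tau . \tag{26}
$$

In particular, $N(n\tau)\doteq\mathcal N_n|_{t=\tau}$.

## V. The population imbalance

We switch on the tunneling at $t=0$ in the state $\rho\propto\exp[-(H_0-\mu N)/T]$, with $T\ge0$ and a chemical-potential difference $\mu\neq0$. Then $\langle N\rangle\simeq\mu\tau/(4\pi\nu)$. We want the long-tube limit $z(t)$ of $\langle N(t)\rangle/\langle N\rangle$.

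Until the first echo arrives, the junction is a point contact between semi-infinite Luttinger liquids. We take from the theory of that problem [8–10] a standard fact, which we do not rederive: after a transient, the contact carries a steady current $I$ with finite zero-frequency noise. Thus, for $0\le t\le\tau$, the variance of $N(t)$ is $O(\tau)$ and

$$
z(t)=1-2\sigma(E_J)\frac t\tau,\qquad \sigma\equiv\frac{2\pi I}{K\mu}. \tag{27}
$$

The dimensionless dc conductance $\sigma$ also depends on $\mu$ and $T$, and has been computed in Refs. [9,10]. Its limiting forms are $\sigma\propto E_J^2$ for weak tunneling and $1-\sigma\propto E_J^{-2K}$ for strong tunneling [8].

We also need a simple bound. The operator $2H-H_0$ describes a junction of doubled strength, whose ground-state energy is a finite boundary term. Hence $H\ge H_0/2-{\rm const}$. Energy conservation then gives $\langle N(t)^2\rangle=O(\tau^2)$, uniformly in $t$ and locally uniformly in $E_J$.

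### A. Rational Luttinger parameter

Fix $t/\tau\in[0,1]$ and let $u_n=\langle\mathcal N_n\rangle/\langle N\rangle$. By Eq. (26) and the bound above, the $u_n$ stay bounded as $\tau\to\infty$. By Eq. (24), so do their derivatives with respect to $E_J$. They are therefore equicontinuous, and every subsequential limit satisfies the recursion (24) without remainder, first in integrated form and then, by continuity, pointwise.

The recursion determines all these limits from $u_0=1$ and Eq. (27), so the limits exist. It is linear and is solved by constants, so $u_n\to1+(z_n-1)t/\tau$, where $z_n=z(n\tau)$. By Eq. (26), $z(t)$ is then the linear interpolation of the values

$$
z_0=1,\qquad z_1=1-2\sigma,\qquad z_{n+1}=z_{n-1}+\frac{2E_J}{n\ell}\frac{\partial z_n}{\partial E_J}. \tag{28}
$$

To solve the recursion, let $G=(1-y^2)\sum_{n\ge1}(z_n-1)y^{n-1}$. This series converges for $-1<y<1$ because the $z_n$ are bounded. Equation (28) becomes

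$$
(1-y^2)\,\partial_yG=\frac2\ell E_J\,\partial_{E_J}G,\qquad G|_{y=0}=-2\sigma .
$$

Along the characteristics, $E_J[(1+y)/(1-y)]^{1/\ell}$ is constant. Therefore

$$
\sum_{n\ge0}z_ny^n=\frac1{1-y}-\frac{2y}{1-y^2}\,\sigma\Big(E_J\Big[\frac{1+y}{1-y}\Big]^{1/\ell}\Big). \tag{29}
$$

Setting $y=e^{-s\tau}$ with $s>0$, and integrating over the linear pieces, we obtain our central result:

$$
\boxed{\int_0^\infty e^{-st}z(t)\,dt=\frac1s-\frac{\tanh(sL/c_s)}{s^2L/c_s}\;\sigma\Big(E_J\coth^{1/\ell}(sL/c_s)\Big).} \tag{30}
$$

All the echoes are summed by a frequency-dependent rescaling of the Josephson energy. The temperature and the initial imbalance enter only through $\sigma$.

A first consequence is a revival of the imbalance at $t=4L/c_s$, with deficit

$$
1-z_2=\frac{4}{\ell}\,E_J\frac{\partial\sigma}{\partial E_J}. \tag{31}
$$

For weak tunneling, $(1-z_2)/(1-z_1)=4/\ell$. This ratio is $4/3$ at $K=3$, but $4/31$ at $K=31/10$.

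A second consequence concerns the damping. Let us average the amplitude $(-1)^nz_n$ with weights $(1-r)r^n$, that is, over $\bar n=r/(1-r)$ round trips. With $\epsilon=1/(2\bar n+1)$, Eq. (29) at $y=-r$ gives

$$
\overline{(-1)^nz_n}=\epsilon+(1-\epsilon)\,\sigma\big(E_J\epsilon^{1/\ell}\big)\;\propto\;\bar n^{-2/\ell}\qquad(\bar n\to\infty). \tag{32}
$$

The oscillations, of period $4L/c_s$, thus decay as a power law whose exponent is set by the numerator of $K$. If $E_J$ is well above the value $E_c$ at which $\sigma=1/2$, their amplitude is halved only after a number of round trips of order $(E_J/E_c)^\ell$. For weakly interacting gases $\ell\ge K\gg1$, so this time is far longer than the relaxation time $L/c_s$ of the Markovian equation.

The Bethe ansatz offers an independent check at integer $K=\ell$. There $\sigma$ is the average of $\sin^2\vartheta$ over an $E_J$-independent distribution of kink rapidities, with $\tan\vartheta\propto E_J^K$ [9]. Since $E_J\partial_{E_J}\vartheta=(\ell/2)\sin2\vartheta$, Eq. (28) is solved by the average of $\cos2n\vartheta$. This is the expected result if each passage rotates the kink-antikink doublet by the angle $2\vartheta$.

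### B. Irrational Luttinger parameter

Let $K$ be irrational. Suppose that $N(t)$ lies in some interval of length $w$ with probability at least $1-\delta$. In Appendix B we show that, in any state and for all integers $k$ and $M\ge1$,

$$
\begin{gathered}
{\rm Prob}[N(t\pm\tau)\ge k+2M]\le{\rm Prob}[N(t\mp\tau)\ge k]+2\varepsilon,\\
\varepsilon=4\sqrt\delta+\frac2M\sum_{1\le m\le w}\frac1{|\sin\pi\nu m|}.
\end{gathered} \tag{33}
$$

Now assume that, for every $\kappa>0$, the distance of $m\nu$ from the integers exceeds $c_\kappa m^{-1-\kappa}$ for all $m\ge1$, with some $c_\kappa>0$. By the Borel-Cantelli lemma this is true for almost every $K$. The points $m\nu$ modulo 1, with $0\le m\le w$, are then separated by at least $c_\kappa w^{-1-\kappa}$. The sum in Eq. (33) is therefore $O(w^{1+\kappa}\ln w)$.

Call $N(t)$ *sharp* if, for every $\alpha>1/2$, it lies within $\tau^\alpha$ of a deterministic center with probability tending to one. By Chebyshev's inequality and time-reversal symmetry, $N(t)$ is sharp for $|t|\le\tau$.

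If $N(t)$ and $N(t-\tau)$ are sharp, choose $w\sim\tau^\alpha$ and $M\sim\tau^{\alpha'}$ with $\alpha'>\alpha>1/2$. Then $\varepsilon\to0$, and Eq. (33) shows that $N(t+\tau)$ is sharp, with the same center as $N(t-\tau)$. By induction this holds for every fixed $t/\tau\ge0$. The bound on $\langle N(t)^2\rangle$ turns convergence in probability into convergence of the mean, and we obtain

$$
z(t+2\tau)=z(t),\qquad z(t)=1-2\sigma\,\frac{|t|}{\tau}\quad(|t|\le\tau). \tag{34}
$$

This is Eq. (30) with $\ell=\infty$. At any temperature, the imbalance follows an undamped triangular wave between $1$ and $1-2\sigma$.

## VI. Fluctuations

We return to $K=\ell/p$ and consider the coupled junction in equilibrium at $T>0$ and $\mu=0$. To leading order in $\tau$, $\langle N^2\rangle=TL/(2g)$. Let $C(t)$ be the long-tube limit of ${\rm Re}\langle N(t)N\rangle/\langle N^2\rangle$.

We multiply Eqs. (24) and (26) by $N$ and take the average. The remainders contribute $O(\sqrt\tau)$, which is negligible compared with $\langle N^2\rangle$. When differentiating with respect to $E_J$ we hold the state fixed. The resulting mismatch between state and Hamiltonian is confined to the junction and produces only a transient. For $t\le\tau$, the Kubo formula gives $C=1-2\sigma_0t/\tau$, where $\sigma_0$ is the linear conductance, $\sigma_0=\sigma|_{\mu\to0}$.

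The required bound follows from the free energy, which is conserved. It is at least $\pi\nu\langle N(t)^2\rangle/\tau$ plus the equilibrium free energy of $H-\pi\nu N^2/\tau$. These two free energies differ by $O(1)$, so $\langle N(t)^2\rangle=O(\tau)$ and $C$ is bounded.

The argument of Sec. V A now applies unchanged, and $C(t)$ is given by Eq. (30) with $\sigma_0$ in place of $\sigma$. Hence

$$
\big\langle[N(t)-N(0)]^2\big\rangle\simeq\frac{TL}{g}\,[1-C(t)]. \tag{35}
$$

In units of $TL/g$, this variance is $2\sigma_0$ after one round trip and $(4/\ell)E_J\partial_{E_J}\sigma_0$ after two. For large $\ell$, the second round trip removes most of the noise accumulated during the first.

For the relative phase, we integrate Eq. (6) and use $\phi_{\rm f}(t+\tau)-\phi_{\rm f}(t)=4\pi\nu N$. This gives the operator identity

$$
\phi_0(t+\tau)-\phi_0(t)=2\pi\nu\,[N(t)+N(t+\tau)]. \tag{36}
$$

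With $C_n=C(|n|\tau)$, the variance $\Phi_n=\langle[\phi_0(n\tau)-\phi_0(0)]^2\rangle$ is therefore

$$
\Phi_n\simeq(2\pi\nu)^2\langle N^2\rangle\sum_{j,k=0}^{n-1}\big(C_{j-k+1}+2C_{j-k}+C_{j-k-1}\big).
$$

Inserting Eq. (29), we find

$$
\sum_{n\ge1}\Phi_ny^n\simeq\frac{4\pi T\tau}{K}\,\frac{y(1+y)}{(1-y)^3}\Big[1-\sigma_0\Big(E_J\Big[\frac{1+y}{1-y}\Big]^{1/\ell}\Big)\Big]. \tag{37}
$$

Since $1-\sigma_0\propto E_J^{-2K}$ at strong tunneling, the average of $\Phi_n$ over $\bar n$ round trips grows as $\bar n^{\,2-2/p}$. The spreading of the phase is thus set by the denominator of $K$. In this averaged sense the variance saturates for integer $K$, is diffusive for $p=2$, and is superdiffusive for $p\ge3$.

## VII. Conclusions

We have obtained the nonlinear quantum dynamics of a long head-to-tail junction from the steady current of a single contact. The exponential relaxation predicted by the Markovian Langevin equation is replaced by Eq. (30). The imbalance oscillates with period $4L/c_s$. Its averaged amplitude decays as $t^{-2/\ell}$ for $K=\ell/p$, and remains constant for almost every irrational $K$. For rational $K$, the same conductance fixes the thermal fluctuations of both Josephson variables.

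The operator relations (24) and (26), and the inequality (33), hold at any length. The closed formulas require $L\to\infty$ before $t/\tau\to\infty$, and at finite $L$ their discontinuous dependence on $K$ is smoothed. We have not treated $K\le2$, the exceptional irrational values of $K$, or the fluctuations at irrational $K$. Phonon dispersion and phonon-phonon interactions lie outside Eq. (1) and will add damping in a real gas. Our results show how little damping the junction itself provides.

## Appendix A: Derivation of Eq. (25)

We first show that $\Omega=\mathcal UQ\,\mathcal U^\dagger$ is banded, where $\mathcal U$ is the $n$-fold product in Eq. (15). All band widths below depend only on $n$ and $\ell$. It is enough to consider pairwise distinct couplings, because a charge component that vanishes for these vanishes for all couplings by continuity.

Let $\mathcal B$ be the set of operators $O$ for which $\mathcal UO\,\mathcal U^\dagger$ is banded. It is closed under linear combinations, products and adjoints. Put $d_j=a_jQ^{-1}$ and $S_j=S[\lambda_ja_j]$. By Eqs. (7) and (14), $d_j$ commutes with $S_i$ for $i<j$. Thus $\mathcal Ud_n\mathcal U^\dagger=a_nS_nQ^{-1}S_n^\dagger$, which is banded by fact (i) of Sec. III. Hence $d_n\in\mathcal B$.

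Suppose that $d_{j+1}\in\mathcal B$ for every ordering of the couplings. The operator $W=a_j^{-1}a_{j+1}$ commutes with $a_i$ for $i\ne j,j+1$. The unitary $R(W)$ of Eq. (18) therefore interchanges $\lambda_j$ and $\lambda_{j+1}$ in $\mathcal U$. Since $R$ does not act on the field, $Rd_{j+1}R^\dagger=d_{j+1}f(W)$ also belongs to $\mathcal B$, and so does $f(W)$.

For $\lambda_j\ne\lambda_{j+1}$ the Möbius map $f$ is injective, so $W$ is a polynomial in $f(W)$ of degree less than $\ell$. Hence $W\in\mathcal B$ and $d_j=d_{j+1}W^{-1}\in\mathcal B$. Descending in $j$, we reach $d_1\in\mathcal B$.

Now write $\mathcal U=\tilde{\mathcal U}S_1$. The operator $a_1$ commutes with $S_1$, and $a_1Q$ commutes with $\tilde{\mathcal U}$. Therefore

$$
\mathcal Ud_1\mathcal U^\dagger=a_1Q\,\big(\tilde{\mathcal U}Q^{-1}\tilde{\mathcal U}^\dagger\big)\,\Omega^\dagger . \tag{A1}
$$

The left-hand side is banded. The unitary in parentheses is banded by induction on $n$. It follows that $\Omega$ is banded, say with charges $|m|\le w_n$.

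By fact (iii),

$$
\big\|Q^{-1}\mathcal U^\dagger N\mathcal UQ-\mathcal U^\dagger N\mathcal U\big\|=\|\Omega^\dagger N\Omega-N\|\le w_n . \tag{A2}
$$

We set all couplings equal to $\lambda$, average over $a_n,\dots,a_2$, and restrict to the eigenspace $a_1=1$. None of these steps increases the norm, so $\|Q^{-1}YQ-Y\|\le w_n$ for $Y=S^\dagger\mathcal N_{n-1}S$. Since $\mathcal N_n$ is the mean of the $\ell$ operators $Q^jYQ^{-j}$, we have $\|Y-\mathcal N_n\|\le\ell w_n$. This is Eq. (25).

## Appendix B: Derivation of Eq. (33)

We take the time $t$ as origin and evaluate $S$ over a full round trip. The projectors on $N(\pm\tau)\ge k$ are

$$
\Theta_k^+=S^\dagger\Theta_kS,\qquad \Theta_k^-=q^{-N^2}S\,\Theta_kS^\dagger q^{N^2}. \tag{B1}
$$

By fact (ii) and Fourier inversion in $\chi$, they have the same neutral part, which we call $\bar\Theta_k$.

By fact (i), we may apply Eq. (12) with $w=1$ to $SQS^\dagger$ and to $S^\dagger QS$. This gives $Q^{\mp1}\Theta^\pm_{k+1}Q^{\pm1}\le\Theta^\pm_k$. Iterating, we have for $0\le j<M$

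$$
Q^{\mp j}\,\Theta^\pm_{k+M}\,Q^{\pm j}\le\Theta_k^\pm\le Q^{\pm j}\,\Theta^\pm_{k-M}\,Q^{\mp j}. \tag{B2}
$$

We now average over $j$. On the outer sides of Eq. (B2) the neutral part is unchanged. A component of charge $m\neq0$, whose norm is at most one, is multiplied by a number of modulus at most $1/(M|\sin\pi\nu m|)$.

Projecting the state onto the interval of length $w$ changes it by at most $2\sqrt\delta$ in trace norm. The expectation of the non-neutral part, whose norm is at most two, then changes by at most $4\sqrt\delta$. In the projected state only charges $|m|\le w$ contribute. Therefore

$$
\langle\bar\Theta_{k+M}\rangle-\varepsilon\le\langle\Theta_k^\pm\rangle\le\langle\bar\Theta_{k-M}\rangle+\varepsilon . \tag{B3}
$$

Combining the upper bound for one sign with the lower bound for the other yields Eq. (33).
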